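\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{slashed}
\usepackage{cite}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\title{Kinematical vortical effect: the complete set of sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\section*{Abstract}
\end{center}
The kinematical vortical effect relates the gravitational chiral anomaly to two third-order transport coefficients of a four-dimensional fluid in flat space. Here we determine all the constraints that the anomaly equation puts on the flat-space equilibrium current. The result holds to every order in gradients, in every even dimension $2n\ge4$, at finite density and without scale invariance. The component of the current along the acceleration, averaged over the directions of the velocity, is given by a polynomial whose highest part is the anomaly itself. We prove that there are no other constraints. In four dimensions the known relation is followed by an infinite sequence of new ones, beginning with two at fifth order.

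\section{Introduction}

The kinematical vortical effect (KVE) is an axial current of third order in the vorticity $\omega^\mu=\frac12\epsilon^{\mu\nu\rho\sigma}u_\nu\partial_\rho u_\sigma$ and the acceleration $a^\mu=u^\nu\partial_\nu u^\mu$ of a fluid. It flows in flat space, yet it is tied to the gravitational term of the anomaly
\begin{equation}\label{anom4}
\nabla_\mu J^\mu=\mathcal C\,\epsilon^{\mu\nu\alpha\beta}F_{\mu\nu}F_{\alpha\beta}
+\mathcal N\,\epsilon^{\mu\nu\alpha\beta}R_{\mu\nu\lambda\rho}R_{\alpha\beta}{}^{\lambda\rho}~.
\end{equation}
For a neutral scale-invariant fluid Prokhorov, Teryaev and Zakharov found \cite{kve}
\begin{equation}\label{kve}
j^\mu_{(3)}=(\lambda_1\omega^2+\lambda_2a^2)\,\omega^\mu~,\qquad \lambda_1-\lambda_2=32\,\mathcal N~.
\end{equation}
Their review \cite{review} reads this as an infrared way of evaluating the anomaly and leaves open how general it is.

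Eq.~(\ref{kve}) was obtained by listing the third-order terms on a Ricci-flat background and matching their divergence to (\ref{anom4}), following the treatment of the gauge anomaly in \cite{son,yang}. It has been checked for spin 3/2 \cite{spin32} and extended to Einstein spaces, where one more relation appears \cite{lambda}. The same method has recently been applied to the Weyl anomaly \cite{weyl}. For the axial current these results stop at third order and at four dimensions.

A second line of work uses the equilibrium partition function \cite{banerjee,jensen}. Its anomaly-induced part is known in all even dimensions \cite{arbitrary,inflow,circles}. But the partition function also contains invariant terms with unknown coefficients, and these contribute to the same structures of the flat-space current. One still has to find which combinations of the transport coefficients are free of them.

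We solve this problem in general. The theorem is stated in Sect.~2 and proved in Sects.~3 and 4. Explicit relations are given in Sect.~5 and a check with free fermions in Sect.~6. The particular solution of the anomaly equation that we use is known \cite{bott,inflow}. To our knowledge, the all-order sum rule and its completeness are new.

\section{From one relation to a sum rule}

Let us first fix the setting. The dimension is $2n\geq4$ and the signature is $(+,-,\dots,-)$. An \emph{equilibrium background} consists of a metric $g$, a closed two-form $F$, a Killing vector $\beta^\mu=u^\mu/T$ and a function $\nu=\mu/T$ with $d\nu+\iota_\beta F=0$. The thermal vorticity and the thermal acceleration are
\begin{equation}
\varpi^\mu{}_\nu=\nabla_\nu\beta^\mu~,\qquad \alpha^\mu=\varpi^\mu{}_\nu u^\nu=a^\mu/T~.
\end{equation}
We allow $T$ and $\nu$ to range over arbitrary open intervals, so the fluid need only be described within one phase. For several abelian fields, read $F$ and $\nu$ as vectors, with $\nu$ in a convex open set.

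By a \emph{local current} we mean a formal gradient series $J=\sum_rJ_{(r)}$. Each $J_{(r)}$ is a finite sum of covariant terms with $r$ derivatives, built from $u,T,\nu,F$ and the Riemann tensor, with coefficients that are smooth functions of $T$ and $\nu$. Here $F$ counts as one derivative and the curvature as two. This is the usual hypothesis of hydrodynamics in a normal phase, and it is our only assumption on the fluid.

We write $\mathcal J=\iota_J\mathrm{vol}$ for the dual form. The anomaly equation is
\begin{equation}\label{anom}
d\mathcal J=P(F,R)~,
\end{equation}
where $R^\mu{}_\nu$ is the curvature two-form and $P$ is a Lorentz-invariant polynomial, homogeneous of degree $n$, with constant coefficients. In four dimensions we set $dx^\mu dx^\nu dx^\rho dx^\sigma=\epsilon^{\mu\nu\rho\sigma}\mathrm{vol}$, so that (\ref{anom4}) corresponds to $P=4\mathcal C F^2-4\mathcal N\tr R^2$.

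In flat space with $F=0$, both $\nu$ and $\varpi$ are constant, and $\partial_\nu\beta^\mu=\varpi^\mu{}_\nu$. A local current then reduces to a \emph{flat-space current} $j(T,\nu,u,\varpi)$, whose order-$r$ part is a polynomial of degree $r$ in $\varpi$. The simplest vortical current $J_0$ is defined by
\begin{equation}\label{J0}
\mathcal J_0=\eta\wedge(-d\eta)^{n-1}~,\qquad \eta=Tu_\mu dx^\mu~.
\end{equation}
In four dimensions $J_0^\mu=-2T^2\omega^\mu$. In any dimension $a\cdot J_0$ is a constant multiple of $T^{2n}\Pf\varpi$, see (\ref{J0x}) below.

Let $\langle\dots\rangle$ be the average over the directions of $u$ at fixed $T,\nu,\varpi$. This is an algebraic operation. It removes odd powers of $u$ and gives
\begin{equation}
\langle u^{\mu_1}\cdots u^{\mu_{2k}}\rangle=
\frac{g^{\mu_1\mu_2}\cdots g^{\mu_{2k-1}\mu_{2k}}+\text{other pairings}}{2n(2n+2)\cdots(2n+2k-2)}~.
\end{equation}
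The quantity which the anomaly controls is
\begin{equation}\label{Q}
Q[j]=\frac{\langle a\cdot j\rangle}{a\cdot J_0}~.
\end{equation}

\begin{theorem}
For a flat-space current $j$ the following statements are equivalent, with all equations understood order by order in gradients.
\begin{itemize}
\item[(i)] $j$ is the flat-space limit of a local current which obeys (\ref{anom}) on all equilibrium backgrounds.
\item[(ii)] $\partial_\mu j^\mu=0$ and
\begin{equation}\label{main}
Q[j]=P(\nu,\varpi)+P_<(\nu,\varpi)~,
\end{equation}
where $P_<$ is an invariant polynomial with constant coefficients, of total degree less than $n$ in $\nu$ and $\varpi$.
\item[(iii)] For such a polynomial $P_<$, and for some scalar $\rho$ and antisymmetric tensor $M^{\mu\nu}$ built from $T,\nu,u,\varpi$ and polynomial in $\varpi$ at each order,
\begin{equation}\label{normal}
j^\mu=\big[P(\nu,\varpi)+P_<(\nu,\varpi)\big]J_0^\mu+\partial_\nu M^{\mu\nu}+\rho\,u^\mu~.
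\end{equation}
\end{itemize}
\end{theorem}

Thus the anomaly reappears in flat space with $F\to\nu$ and $R\to\varpi$. Since $J_0$ has order $n-1$, every order above $2n-1$ must drop out of (\ref{Q}).

\paragraph{Change of signature.}
In coordinates where $\beta=\partial_t$, any equilibrium background has the form
\begin{equation}\label{KK}
g=T^{-2}\eta^2+h_{ij}dx^idx^j~,\qquad \eta=dt+b_idx^i~,\qquad F=\hat F+d(\nu\eta)~.
\end{equation}
Here $T,\nu,b_i,h_{ij}$ are unconstrained functions of the spatial coordinates, and $\hat F$ is any closed spatial two-form.

At each order, (\ref{anom}) is an identity which is algebraic in $h_{ij}$ and polynomial in its derivatives. It therefore survives the continuation $h\to e^{i\varphi}h$, $0\le\varphi\le\pi$, at fixed $T,\nu,b,\hat F$. The volume form acquires a constant phase, and tensor formulas keep their form. The same holds for the identities in (ii) and (iii). In the proofs we may thus take $g$ positive definite and allow complex coefficients. No periodicity in $t$ is needed.

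\paragraph{The average as a flux.}
In flat Euclidean space take $\varpi$ invertible and put the origin at the zero of $\beta$, so that $\beta=\varpi x$. Evaluating (\ref{J0}) with $\varpi$ in block-diagonal form gives
\begin{equation}\label{J0x}
J_0^\mu=\pm\,2^{n-1}(n-1)!\;T^{2n}\,\Pf\varpi\;x^\mu~,\qquad a\cdot x=-1~.
\end{equation}
The isothermal surfaces $\Sigma_T$ are ellipsoids. Their normal is along $a$, because $\partial_\mu T=Ta_\mu$. In the variable $\beta$ they are round spheres, on which $\delta(T(x)-T)\,d^{2n}x$ is the uniform measure. Hence
\begin{equation}\label{flux}
\int_{\Sigma_T}\iota_j\mathrm{vol}=Q[j]\,\Phi_0~,\qquad \Phi_0=\int_{\Sigma_T}\mathcal J_0\neq0~.
\end{equation}
The last two terms of (\ref{normal}) carry no flux: one gives an exact form and the other is tangent to $\Sigma_T$. We call such currents \emph{trivial}.

\section{Conserved currents in flat space}

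In this section we show that the flux is the only invariant of a conserved flat-space current.

\begin{lemma}
At each order, a conserved flat-space current equals $Q\,J_0$ plus a trivial current. Here $Q=Q[j]$ is an invariant polynomial in $\varpi$ whose coefficients depend smoothly on $\nu$ and do not depend on $T$.
\end{lemma}

For invertible $\varpi$ this resembles the de Rham cohomology of a spherical shell. The work lies in keeping $M^{\mu\nu}$ polynomial in $\varpi$, since only then can it be extended to curved space as a local expression.

\paragraph{Notation.}
Let $Y=-\varpi^2$, with doubly degenerate eigenvalues $y_1,\dots,y_n$. Let $z=\Pf\varpi$, so that $z^2=\prod y_i$. The invariants of $\varpi$ form the polynomial ring $S=\mathbb C[e_1,\dots,e_{n-1},z]$, where the $e_k$ are the elementary symmetric functions of the $y_i$. Put
\begin{equation}
m_k=\beta\cdot Y^k\beta~,\quad q_k=m_k/m_0~,\quad U_k=Y^k\beta~,\quad V_k=\tfrac12Y^kx~.
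\end{equation}
Note that $m_0=T^{-2}$. By the Cayley--Hamilton theorem every $m_k$ is an $S$-linear combination of $m_0,\dots,m_{n-1}$. The vectors $U_k$, $V_{k\ge1}$ and $zV_0$ are polynomial in $\beta$ and $\varpi$.

Let $\mathcal A$ be the ring of polynomials in $q_1,\dots,q_{n-1}$ over $S$, with coefficients smooth in $m_0$ and $\nu$. Every current can be written as
\begin{equation}\label{basis}
j=A\,zV_0+\sum_{k=1}^{n-1}B_kV_k+\sum_{k=0}^{n-1}G_kU_k~,\qquad A,B_k,G_k\in\mathcal A~.
\end{equation}
For terms without the $\epsilon$ tensor this follows from the Cayley--Hamilton theorem, which also gives $V_n=\pm z\,(zV_0)+\dots$.

If $j$ contains one $\epsilon$ tensor, then $zj$ can be written with none. So $zj$ has the form (\ref{basis}) with $A$ divisible by $z$. At $z=0$ the $2n-1$ vectors $\beta,\varpi\beta,\dots,\varpi^{2n-2}\beta$ are still generically independent. Hence the $B_k$ and $G_k$ of $zj$ vanish at $z=0$, and we may divide by $z$.

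The linear vector fields $U_k$ and $V_k$ all commute. The $U_k$ are divergence-free and annihilate $\mathcal A$, while $V_km_l=m_{k+l}$. Define the commuting operators
\begin{equation}
D_kG=\partial_\mu(GV_k^\mu)=\Big(V_k+\sum_iy_i^k\Big)G~.
\end{equation}
Conservation of (\ref{basis}) reads
\begin{equation}\label{cons}
zD_0A+\sum_{k\ge1}D_kB_k=0~.
\end{equation}

Let $\theta=m_0\,\partial/\partial m_0$ at fixed $q$. Then $D_0=\theta+n$. For $k\ge1$ we have $V_km_0=q_km_0$ and $V_kq_l=q_{k+l}-q_kq_l$, where $q_{k+l}$ has degree at most one in $q_1,\dots,q_{n-1}$. So if $G$ has degree $p$ in $q$, with top part $G^{(p)}$, then
\begin{equation}\label{lead}
D_kG=q_k\,(\theta-p)\,G^{(p)}+(\text{degree}\le p)~.
\end{equation}
The operator $\theta-p$ is surjective on smooth functions on an interval. Finally, any two commuting vector fields $X,Z$ generate trivial currents
\begin{equation}\label{triv}
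\partial_\nu\big[C\,(X^\mu Z^\nu-Z^\mu X^\nu)\big]=X^\mu\,\partial\!\cdot\!(CZ)-Z^\mu\,\partial\!\cdot\!(CX)~.
\end{equation}

\begin{proof}[Proof of the Lemma]
\emph{Step 1: the coefficients $G_l$ and $A$.} By (\ref{lead}) and induction on the degree, every element of $\mathcal A$ is a sum $\sum_{k\ge1}D_kC_k$ plus a $q$-independent term. Using (\ref{triv}) with $X=U_l$ and $Z=V_k$, we make each $G_l$ independent of $q$. Then $G_lU_l$ is trivial. For $l=0$ it is parallel to $u$, and for $l\geq1$ we have
\[
\partial_\nu\big[H(m_0)\,(Y^{l-1}\varpi)^{\mu\nu}\big]=2H'(m_0)\,U_l^\mu~.
\]
Using (\ref{triv}) with $X=zV_0$ and $Z=V_k$, we also make $A$ independent of $q$.

\emph{Step 2: reduction to polynomials in $\beta$.} Let $\mathcal P\subset\mathcal A$ consist of the polynomials in $m_0,\dots,m_{n-1}$. It is spanned by the products of $m_0^N$ with monomials in $q$ of degree at most $N$, and it is preserved by all the $D_k$.

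We claim the following. If $\sum D_kB_k$ lies in $\mathcal P$ up to a $q$-independent term, then all $B_k$ can be brought into $\mathcal P$ by trivial currents
\[
\sum_{k,l\geq1}V_k\,D_lC_{kl}~,\qquad C_{kl}=-C_{lk}~.
\]
The hypothesis of the claim holds by (\ref{cons}) and Step 1.

Let $p$ be the highest degree of the $B_k$ in $q$. By (\ref{lead}),
\[
(\theta-p)\sum_kq_kB_k^{(p)}=\sum_{N\ge p+1}m_0^NH_N(q)~,
\]
a finite sum with $H_N$ homogeneous of degree $p+1$. Integrating, we find that $\sum q_kB_k^{(p)}$ is a sum of the same kind with $N\ge p$. It therefore equals $\sum q_kB_k'$ with $B'_k\in\mathcal P$ homogeneous of degree $p$ in $q$.

The $q_k$ are independent variables, so $B_k^{(p)}-B_k'=\sum_lq_lE_{kl}$ with $E_{kl}$ antisymmetric and of degree $p-1$. (For $p=0$ the difference is zero.) Choose antisymmetric $C_{kl}$ with $(\theta-p+1)C_{kl}=E_{kl}$. Then $B_k-B_k'-\sum_lD_lC_{kl}$ has degree less than $p$ and again obeys the hypothesis. The claim follows by induction.

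Now (\ref{cons}) shows that $(\theta+n)A$ is a polynomial in $m_0$. Hence $A$ is a polynomial in $m_0$ plus $m_0^{-n}$ times a $T$-independent invariant of $\varpi$. By (\ref{J0x}) the last term gives a current $QJ_0$. After subtracting it we have a solution of (\ref{cons}) with $A,B_k\in\mathcal P$.

\emph{Step 3: polynomial currents are trivial.} The parameter $\nu$ can be ignored here, since at each order and each degree in $m$ we face a finite linear system that does not involve it. The homogeneous polynomials of degree $N$ in $m_0,\dots,m_{n-1}$ form a free $S$-module $\mathcal P_N$ of finite rank. Solutions of (\ref{cons}) in $\mathcal P_N$, modulo the currents (\ref{triv}) built from $zV_0,V_1,\dots,V_{n-1}$, form the first homology of the Koszul complex of the $n$ commuting $S$-linear operators
\[
zD_0,\;D_1,\;\dots,\;D_{n-1}~.
\]

Fix complex values of $e_1,\dots,e_{n-1},z$. Then $\mathcal P_1$ becomes $\mathbb C[y]/\prod(y-y_i)$, and $V_k$ acts on it as multiplication by $y^k$. On $\mathcal P_N=\mathrm{Sym}^N\mathcal P_1$ the joint eigenvalues of our operators are therefore
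\[
(N+n)\,z~,\qquad \sum_i(N_i+1)\,y_i^k\quad(k=1,\dots,n-1)~,
\]
with integers $N_i\ge0$ summing to $N$.

Suppose that all these numbers vanish. Then $z=0$, so the $y_i$ take at most $n-1$ distinct nonzero values. The weights $N_i+1$ are positive, and the Vandermonde determinant forces all $y_i=0$.

Thus, at any point other than the origin, some linear combination $L$ of the operators has $\det L\ne0$. Since $L$ annihilates the Koszul homology, so does $\det L\in S$. The homology is therefore supported at the origin and has finite length.

We now use the acyclicity lemma \cite{acyclic}. It states that a complex $0\to F_n\to\dots\to F_0$ of finitely generated free modules over a regular local ring of dimension $n$, whose homology in positive degrees has finite length, is exact in positive degrees. Applied to $S$ localized at the origin, it shows that the first homology vanishes.

This proves the decomposition, and $Q=Q[j]$ follows from (\ref{flux}).
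\end{proof}

So conservation in flat space leaves an arbitrary series $Q(\nu,\varpi)$. It takes gravity to cut the series down to a polynomial.

\section{Gravitational anomaly and the flux}

Let us begin with a particular solution of (\ref{anom}). It is the transgression form of the Bott residue formula \cite{bott}, introduced into hydrodynamics in an equivalent form in \cite{inflow,circles}.

With the convention $[\nabla_\lambda,\nabla_\rho]V^\mu=R^\mu{}_{\nu\lambda\rho}V^\nu$, the Killing equation implies $\nabla\varpi+\iota_\beta R=0$. Together with $d\nu+\iota_\beta F=0$ and the Bianchi identities, this shows that $d+\iota_\beta$ annihilates $\Pi(F+\nu,R+\varpi)$ for any invariant polynomial $\Pi$. Also $(d+\iota_\beta)\eta=1+d\eta$ and $\iota_\beta d\eta=0$. Therefore
\begin{equation}\label{bott}
\mathcal J_\Pi=\Big[\frac{\eta}{1+d\eta}\;\Pi(F+\nu,R+\varpi)\Big]_{2n-1}
\end{equation}
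satisfies $d\mathcal J_\Pi=[\Pi(F+\nu,R+\varpi)]_{2n}$, where the subscripts select the form degree.

The right-hand side is $P(F,R)$ for $\Pi=P$, and it is zero for $\deg\Pi<n$. In flat space $J_\Pi=\Pi(\nu,\varpi)J_0$. In four dimensions the gravitational part of $J_P$ becomes $16\mathcal N(\omega^2-a^2)\omega^\mu$, which is the term singled out as anomalous in \cite{kve}.

\begin{proof}[Proof of the Theorem]
The implication (ii)$\Rightarrow$(iii) is the Lemma.

For (iii)$\Rightarrow$(i) take
\[
J^\mu=J^\mu_{P+P_<}+\nabla_\nu M^{\mu\nu}+\rho\,u^\mu~,
\]
with the same expressions for $M^{\mu\nu}$ and $\rho$ as in flat space. The second term is identically conserved. So is the third, because $\beta$ is Killing and the scalar $\rho T$ is constant along it.

It remains to prove (i)$\Rightarrow$(ii). Let $J'$ be the part of $J-J_P$ of order $m+n-1$. It is conserved on every equilibrium background. By the Lemma, its flat-space value $Q'(\nu,\varpi)$ is a homogeneous polynomial of degree $m$ in $\varpi$. We must show that $Q'=0$ for $m\ge n$, and that otherwise $Q'$ is a polynomial in $\nu$ of degree at most $n-1-m$.

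Start from the flat background $\beta=\varpi x$ with invertible $\varpi$, and write its metric as $g=T^{-2}\eta^2+h$. Consider a shell between two isothermal surfaces, within the allowed range of $T$. Keeping the function $T(x)$ and the form $\eta$ fixed, define on this shell
\begin{equation}\label{family}
\tilde g=s^2\,T^{-2}\eta^2+\tilde h~,\qquad \tilde\beta=\beta/s~,\qquad
\tilde F=d\big[(s\tilde\nu-\kappa)\,\eta\big]~.
\end{equation}
Here $s>0$ and $\kappa$ are constants, and $\tilde\nu$ is any function of $T$ with values in the allowed range. The tensor $\tilde h$ is any $\beta$-invariant metric on the directions transverse to $\beta$.

Each member of this family is an equilibrium background. It has the same temperature $T(x)$, with $\tilde\eta=s\eta$ and $\hat F=-\kappa\,d\eta$ in (\ref{KK}).

Let $\Phi$ be the flux of $J'$ through $\Sigma_T$. By conservation it does not depend on $T$. Nor does it depend on $\tilde h$ and $\tilde\nu$. Indeed, given two choices, take a convex combination of them with a $T$-dependent weight, equal to the first near one isothermal surface and to the second near another. The current is local and conserved, so the two fluxes agree. Thus $\Phi=\Phi(s,\kappa)$, and we can compute it in two ways.

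First take $\tilde h=h$ and a fixed constant $\tilde\nu$. In the local coordinate $\tilde t=st$ the background has the form (\ref{KK}) with $b_i$ replaced by $sb_i$. The metric, its inverse, $u$ and $\tilde F$ are then polynomial in $s$ and $\kappa$, while the determinant of the metric does not depend on them. So the components of $J'$ are polynomial in $s$ and $\kappa$. Only the spatial components carry flux, and the volume form contains $d\tilde t=s\,dt$. Hence
\begin{equation}\label{way1}
\Phi(s,\kappa)=s\,\phi(s,\kappa)~,\qquad \phi\ \text{a polynomial}~.
\end{equation}

Second, take $\tilde h=s^2h$, a constant $\tilde\nu=\nu$, and $\kappa=s\nu$. Now $\tilde g=s^2g$ is flat, $\tilde F=0$, and the thermal vorticity is $\varpi/s$. The flux of $J_0$ is $s^n\Phi_0$ by (\ref{J0}). So (\ref{flux}) gives
\begin{equation}\label{way2}
\Phi(s,s\nu)=s^{\,n-m}\,Q'(\nu,\varpi)\,\Phi_0~.
\end{equation}

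Write $\phi=\sum_{k\ge0}\phi_k$, with $\phi_k$ homogeneous of degree $k$. Comparing (\ref{way1}) and (\ref{way2}), we have for all $s>0$
\[
\sum_{k\ge0}s^{k+1}\phi_k(1,\nu)=s^{\,n-m}\,Q'(\nu,\varpi)\,\Phi_0~.
\]
For $m\ge n$ this forces $Q'=0$. For $m<n$ it gives $Q'=\phi_{n-1-m}(1,\nu)/\Phi_0$, a polynomial in $\nu$ of degree at most $n-1-m$. Invertible $\varpi$ are dense, so both statements hold for all $\varpi$. Adding back $Q[J_P]=P(\nu,\varpi)$, we obtain (\ref{main}).
\end{proof}

The same argument covers a cosmological constant. A space of constant curvature $K$ has the metric
\begin{equation}\label{gK}
g_K=dx^2+\frac{K\,(x\cdot dx)^2}{1-Kx^2}~.
\end{equation}
The vector $\beta=\varpi_0x$, with $\varpi_0$ constant and invertible, is still Killing. Since $x\cdot\beta=0$, both $T(x)$ and $\eta$ are the same as in flat space.

\begin{corollary}
Assume (i), and let $P$ contain no Euler form. Then on the background (\ref{gK}), with $F=0$ and small $|K|$, the flux of $J$ through $\Sigma_T$ equals $[P(\nu,\varpi_0)+P_<(\nu,\varpi_0)]\,\Phi_0$, independently of $K$.
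\end{corollary}

\begin{proof}
The background belongs to the family (\ref{family}) with $s=1$ and $\kappa=\nu$. So the flux of $J-J_P$ is the same as in flat space.

The form $\mathcal J_P$ is defined for all $T$. It is closed here, because $\tr R^{2k}=0$ at constant curvature. It is also unchanged by a constant rescaling of the metric at fixed $\beta$. Shrinking $\Sigma_T$ by a factor $\varepsilon$ therefore leaves its flux unchanged and amounts to $K\to\varepsilon^2K$. The limit $\varepsilon\to0$ gives the flat-space value.
\end{proof}

\section{Relations between transport coefficients}

Let us now make the sum rule explicit in four dimensions, keeping the cosmological constant. In our signature $K=-\Lambda/3$, with $\Lambda>0$ for de Sitter space. With $w^\mu=\omega^\mu/T$, the general pseudovector current is
\begin{equation}
j^\mu=T^3\big[f_1\,w^\mu+f_2\,(\alpha w)\,\alpha^\mu\big]+\text{terms along }u^\mu\text{ and }\epsilon^{\mu\nu\rho\sigma}u_\nu w_\rho\alpha_\sigma~.
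\end{equation}
Here $f_1,f_2$ are series in $w^2$, $\alpha^2$, $(\alpha w)^2$ and $K/T^2$, with coefficients depending on $T$ and $\nu$. On $\Sigma_T$ the dual form of $j$ equals $-\frac12(f_1+\alpha^2f_2)\,\mathcal J_0$.

Let $y_1,y_2$ be the eigenvalues of $-\varpi_0^2$. Let $\xi$ be the squared flat length of the projection of $u$ on the first eigenplane. With the measure $\mathcal J_0$ on $\Sigma_T$, the variable $\xi$ is uniformly distributed on $[0,1]$. Then
\begin{equation}\label{param}
\begin{gathered}
\alpha^2=\xi y_1+(1-\xi)y_2-K/T^2~,\qquad w^2=-(1-\xi)y_1-\xi y_2~,\\
(\alpha w)^2=-y_1y_2-Kw^2/T^2~.
\end{gathered}
\end{equation}
For $K=0$ these follow from $\alpha^2=u\cdot Yu$, $\tr\varpi^2=2(w^2-\alpha^2)$ and $\det\varpi=-(\alpha w)^2$. For $K\ne0$, the inverse metric is $\delta-Kx\otimes x$ and the covector $\alpha$ is unchanged. The vector $w$, which is parallel to $x$, is multiplied by $\sqrt{1-Kx^2}$. Using $x^2=-w^2/(T^2y_1y_2)$ then gives (\ref{param}).

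The Theorem and the Corollary become one identity in $y_1$, $y_2$ and $K$:
\begin{equation}\label{four}
\boxed{\;\int_0^1d\xi\,\big(f_1+\alpha^2f_2\big)=c_0+c_1\nu-8\,\mathcal C\,\nu^2-16\,\mathcal N\,(y_1+y_2)\;}
\end{equation}
with constants $c_0$ and $c_1$. At first order this is the chiral vortical effect, with the known $\mu^2$ coefficient \cite{son}.

At third order write
\[
j^\mu_{(3)}=(\lambda_1\omega^2+\lambda_2a^2+\lambda_\Lambda\Lambda)\,\omega^\mu+\lambda_3(a\omega)\,a^\mu~.
\]
Then for all $T$ and $\mu$,
\begin{equation}\label{third}
\lambda_1-\lambda_2-\lambda_3=32\,\mathcal N~,\qquad \lambda_\Lambda=-\tfrac13(\lambda_2+\lambda_3)~.
\end{equation}
For a scale-invariant fluid $\lambda_3=0$, and we recover (\ref{kve}) and the relation of \cite{lambda}. Eq.~(\ref{third}) is also consistent with the differential equations written in \cite{lambda} for temperature-dependent coefficients. This is an independent check of our argument.

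At fifth order the relations are new. In flat space write
\begin{equation}
\begin{split}
T^2j^\mu_{(5)}={}&\big[\zeta_1(\omega^2)^2+\zeta_2\,\omega^2a^2+\zeta_3(a^2)^2+\zeta_4(a\omega)^2\big]\,\omega^\mu\\
&+\big[\zeta_5\,\omega^2+\zeta_6\,a^2\big](a\omega)\,a^\mu~,
\end{split}
\end{equation}
omitting the terms orthogonal to $a^\mu$. The required averages are
\[
\langle (w^2)^2\rangle=\langle(\alpha^2)^2\rangle=\tfrac13(y_1^2+y_1y_2+y_2^2)~,\qquad
\langle w^2\alpha^2\rangle=-\tfrac16(y_1^2+4y_1y_2+y_2^2)~.
\]
The coefficients of $y_1^2+y_2^2$ and $y_1y_2$ in (\ref{four}) must vanish, which gives
\begin{equation}\label{fifth}
\zeta_2+\zeta_5=2\,(\zeta_1+\zeta_3+\zeta_6)=-2\,\zeta_4~.
\end{equation}

At order $2k+1$ there are $\lfloor k/2\rfloor+1$ flat-space relations, one for each symmetric monomial of degree $k$ in $y_1,y_2$. They are independent of each other and of flat-space conservation, because $Q(y_1,y_2)\,T^2\omega^\mu$ is conserved for every symmetric polynomial $Q$. For example, $T^{-2}(\omega^2-a^2)^2\omega^\mu$ is conserved in flat space. It violates (\ref{fifth}), so it cannot be the fifth-order current of any fluid obeying (\ref{anom4}).

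In $2n$ dimensions the direct analog of the KVE appears at order $n+1$. Let $c\,F^{n-2}\tr R^2$ be the term of $P$ with two curvatures, and write the pseudovector current as
\[
j^\mu_{(n+1)}=(\ell_1\tr\varpi^2+\ell_2\,\alpha^2)J_0^\mu+\ell_3\,(\alpha J_0)\,\alpha^\mu~.
\]
Since $\langle\alpha^2\rangle=-\tr\varpi^2/2n$, Eq.~(\ref{main}) gives
\begin{equation}\label{higher}
\ell_1-\frac{\ell_2+\ell_3}{2n}=c\,\nu^{n-2}+\text{lower powers of }\nu~,
\end{equation}
with $T$-independent coefficients on the right. Terms of $P$ with $2k$ curvatures are read off in the same way at order $n-1+2k$.

\section{Free fermions and the index density}

As a check, we evaluate the axial current of a massless Dirac field in flat $2n$-dimensional space, with a vector chemical potential. We use the standard prescription of summing thermal images at imaginary $\varpi$ and $\nu$, expanding each image in $\varpi$. For four dimensions see \cite{palermo,ambrus}. The Theorem does not rely on this section.

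The Euclidean propagator is $\slashed x/(\Omega|x|^{2n})$, with $\Omega=2\pi^n/(n-1)!$. The $k$-th image has weight $(-1)^ke^{k\nu}$ and is rotated by angles $k\vartheta_i$ in $n$ orthogonal planes. Put $s_i=\sin(k\vartheta_i/2)$ and $c_i=\cos(k\vartheta_i/2)$, and let $x_i$ be the projection of $x$ on the $i$-th plane.

Split the spinor rotation into two halves, one on each side of the propagator. The numerator becomes
\[
\sum_i\slashed v_i\prod_{l\ne i}(c_l\pm s_l\gamma_{2l-1}\gamma_{2l})~,
\]
where $v_i$ is the vector $2s_ix_i$ turned by a right angle in its plane. Taking the trace with $\gamma^\mu$ and the chirality matrix gives, up to a $k$-independent phase,
\begin{equation}
(-1)^ke^{k\nu}\,\frac2\Omega\,\frac{x^\mu\prod_i2s_i}{\big(\sum_i4s_i^2x_i^2\big)^n}~.
\end{equation}

We expand in $\vartheta_i$ at fixed $\beta$ and use the Abel sums
\[
\sum_{k\ne0}(-1)^{k+1}e^{k\nu}k^{-p}=[t^p]\,\frac{\pi t\,e^{\nu t}}{\sin\pi t}~,
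\]
valid for every integer $p$. Here $[t^p]$ takes the coefficient of $t^p$. Returning to real $\varpi$ and using (\ref{J0x}), we find
\begin{equation}\label{free}
j^\mu=\pm\frac{2}{(2\pi)^n}\,J_0^\mu\;[t^n]\;\frac{\pi t\,e^{\nu t}}{\sin\pi t}\;
\frac{\det^{1/2}\sigma}{(u\cdot\sigma^2u)^n}~,\qquad \sigma=\frac{\sin(t\varpi/2)}{t\varpi/2}~.
\end{equation}
The overall sign depends on the convention for the chirality matrix. For $n=2$ and the lower sign this is the known result \cite{density,palermo}
\[
j^\mu=\Big(\frac{T^2}6+\frac{\mu^2}{2\pi^2}-\frac{\omega^2}{24\pi^2}-\frac{a^2}{8\pi^2}\Big)\omega^\mu~.
\]

The formula for the volume of an ellipsoid gives $\langle(u\cdot\sigma^2u)^{-n}\rangle=1/\det\sigma$. The average thus inverts the determinant in (\ref{free}):
\begin{equation}\label{freeQ}
Q=\pm\frac{2}{(2\pi)^n}\;[t^n]\;\frac{\pi t}{\sin\pi t}\;e^{\nu t}\;{\det}^{1/2}\frac{t\varpi/2}{\sin(t\varpi/2)}~.
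\end{equation}
This is a polynomial of degree $n$, as (\ref{main}) requires. Its highest part is obtained by dropping the factor $\pi t/\sin\pi t$, and corresponds to
\begin{equation}
P(F,R)=\pm2\,\Big[e^{F/2\pi}\,{\det}^{1/2}\frac{R/4\pi}{\sin(R/4\pi)}\Big]_{2n}~.
\end{equation}
This is twice the index density $\mathrm{ch}(F)\hat A(R)$, which is the correct anomaly in every even dimension \cite{agw}. For $n=2$ it gives $\mathcal C=-1/16\pi^2$ and $\mathcal N=1/384\pi^2$. The factor $\pi t/\sin\pi t$ generates $P_<$, in the form of the replacement rule of \cite{gas,circles}.

\section{What the statistical approach knows about gravity}

We can now answer the question of generality raised in \cite{review}. Within the gradient expansion the correspondence between flat-space statistics and the anomaly is as follows.
\begin{itemize}
\item The whole anomaly $P$ of a current, gauge and gravitational, is determined by its equilibrium expectation value in flat space without external fields. It is the degree-$n$ part of $Q[j]$. This holds for interacting fluids and needs no scale invariance.
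\item The existence of the current in curved space forbids all higher terms of $Q[j]$, although the current itself may have terms of every order. This part of the result applies also to non-anomalous currents, for which $P=0$.
\item Nothing else follows from the anomaly equation for the flat-space current. Apart from the finitely many constants in $P_<$, the remaining freedom is an arbitrary magnetization $M^{\mu\nu}$ and an arbitrary density $\rho$.
\end{itemize}

The limits of these statements should be kept in mind. The constants in $P_<$, such as the $T^2$ term of the chiral vortical effect, are not fixed by (\ref{anom}). Relating them to the anomaly takes an additional consistency condition \cite{circles}. Further symmetries may restrict $M^{\mu\nu}$ and $\rho$. Finally, we have worked order by order in gradients, and make no claim about effects that are non-perturbative in $a/T$ or $\omega/T$.

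\end{document}
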